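\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A non-symmetric Milman--Wolfson theorem]{A sharp Milman--Wolfson theorem for non-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $n$-dimensional convex body whose Banach--Mazur distance to the Euclidean ball is of order $n$ has a projection, of dimension of order $\sqrt{n\log n}$, at bounded distance from a simplex. This answers a question of Lassak and Szarek, and the order of the dimension is optimal. More generally, for distance at least $n-t$ the optimal order is $n\sqrt{(\log t)/t}$. For distance $n^{1-o(1)}$ we still obtain projections of growing dimension that are almost simplices.
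\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the \emph{isomorphic stability} of John's bound for convex bodies that need not be symmetric. Let $B^n$ be the Euclidean ball and $\Delta_k$ a $k$-dimensional simplex. Suppose that a convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq-far}
d(K,B^n)\ge n-t .
\end{equation}
We ask for the largest $k$ for which $K$ must have a $k$-dimensional projection at bounded distance from $\Delta_k$. The main case is $t=(1-\alpha)n$, with $0<\alpha<1$ fixed.

Here $d(K,K')$ is the Banach--Mazur distance: the least $\lambda>0$ such that some affine image of $K$ contains $K'$ and is contained in a translate of $\lambda K'$. A $k$-dimensional \emph{projection} of $K$ is its image under an affine map onto $\R^k$; up to affine equivalence, this is the same as an orthogonal projection. A \emph{section} is the intersection of $K$ with an affine subspace.

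F. John \cite{Jo} proved that $d(K,B^n)\le n$, and that $d(K,B^n)\le\sqrt n$ when $K$ is centrally symmetric. In the symmetric case, V. Milman and H. Wolfson \cite{MW} showed that a normed space at distance at least $\alpha\sqrt n$ from $\ell_2^n$ has a subspace close to $\ell_1^k$, where $k\to\infty$ with $n$. One can take $k\ge c(\alpha)\log n$ (see \cite[Theorem 55]{LS}), and the cube shows that this order is optimal. In the general case, K. Leichtweiss \cite{Le} and O. Palmon \cite{P} proved that only simplices satisfy $d(K,B^n)=n$. Stability versions were given by T. Kobos \cite{Ko} and by R. Brandenberg, B. Gonz\'alez Merino and F. Grundbacher \cite{BGG}; see also \cite{BY} for the Minkowski asymmetry. These results compare $K$ itself with a simplex when the deficit $t$ is small. For the isomorphic range, M. Lassak and S. Szarek ask the following in \cite[Problem 52]{LS}. Is there a sequence $k_n\to\infty$ such that, whenever $d(K,B^n)=\Omega(n)$, some $k_n$-dimensional affine image of $K$ is at distance $O(1)$ from $\Delta_{k_n}$?

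We show that the answer is yes, and we find the optimal order of $k_n$. If \eqref{eq-far} holds with $2\le t\le(1-\alpha)n$, then $K$ has a projection at distance at most $4/\alpha^2$ from a simplex, whose dimension is at least $c(\alpha)$ times
\begin{equation}\label{eq-order}
n\sqrt{\frac{\log t}{t}} .
\end{equation}
An explicit polytope shows that \eqref{eq-order} cannot be improved for any such $t$. In particular, the optimal order in the problem of Lassak and Szarek is $k_n\asymp\sqrt{n\log n}$, in contrast with $\log n$ in the symmetric theorem. We also obtain sections of dimension of order \eqref{eq-order} that are almost simplices. Finally, if one only wants $k_n\to\infty$, it suffices that $d(K,B^n)=n^{1-o(1)}$, and no fixed exponent smaller than $1$ suffices.

\section{Main results}

We fix some notation. We take $\Delta_k=\{y\in\R^k: y_i\ge0,\ \sum_i y_i\le1\}$. The \emph{Minkowski asymmetry} $s(K)$ is the least $s>0$ such that $-K$ is contained in a translate of $sK$ (see \cite{G}). Equivalently, it is the least $s$ such that
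\[
-(K-z)\subset s\,(K-z)
\]
for some $z\in K$, which is then called a \emph{Minkowski center}. For such a $z$ and any $x\in K$ we can write $z=(x+sx')/(s+1)$ with $x'\in K$. So $g(x)\le(s+1)g(z)$ for every affine function $g$ that is non-negative on $K$. Consequently, any finite family of such functions satisfies
\begin{equation}\label{eq-trace}
\sum_i\max_K g_i\le (s(K)+1)\,\max_K\sum_i g_i .
\end{equation}

As in \cite{BGG}, we pass from the distance to the ball to the asymmetry. Upper bounds of the following form, with the asymmetry measured at the center of the L\"owner or John ellipsoid, appear in \cite{BF} and \cite{BK}. We include a proof of the version that we need.

\begin{lemma}\label{lem-asym}
Every convex body $K\subset\R^n$ satisfies
\[
s(K)\le d(K,B^n)\le\sqrt{n\,s(K)} .
\]
In particular, $s(K)\le n$.
\end{lemma}

\begin{proof}
If $\mathcal E\subset K\subset y+\lambda\mathcal E$ for an ellipsoid $\mathcal E=-\mathcal E$, then $-K\subset -y+\lambda K$. This gives the first inequality.

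For the second, put $s=s(K)$ and let the origin be a Minkowski center. Apply John's theorem to the symmetric body $\conv(K\cup-K)$. After a linear map we have $K\subset B^n$, and there is a probability measure $\nu$ on $K\cup-K$ with $\int\langle x,\theta\rangle^2\,d\nu(x)=1/n$ for all unit vectors $\theta$. Replacing $x$ by $-x$ where necessary, we may assume that $\nu$ is supported on $K$. Let $y$ be its barycenter and let $z=\frac{s-1}{2s}\,y\in K$.

Fix a unit vector $\theta$ and put $h=\max_{x\in K}\langle x,\theta\rangle$. On $K$ we have $(h-\langle x,\theta\rangle)(sh+\langle x,\theta\rangle)\ge0$. Integrating, we get
\[
\frac1n\le sh^2-(s-1)h\langle y,\theta\rangle\le s\,\big(h-\langle z,\theta\rangle\big)^2 .
\]
Since $h\ge\langle z,\theta\rangle$, it follows that $z+(ns)^{-1/2}B^n\subset K\subset B^n$.
\end{proof}

A body with large asymmetry carries a substitute for the barycentric coordinates of a simplex. We obtain it from the classical optimality condition for a Minkowski center (compare \cite{Kl}).

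\begin{lemma}\label{lem-functions}
Let $K\subset\R^n$ be a convex body and $s=s(K)$. There are an index set $V$ with $|V|\ge s/2$, affine functions $f_v:K\to[0,1]$ and points $x_v\in K$ with $f_v(x_v)=1$, for $v\in V$, such that
\[
\max_K\sum_{v\in V}f_v\le\frac{2n}{s}
\qquad\text{and}\qquad
\sum_{\substack{v,w\in V\\ v\ne w}}f_v(x_w)\le\frac{2n}{s}\,(n-s).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the compact set of affine functions $f$ with $f(K)=[0,1]$. Comparing support functions, we see that $-(K-z)\subset\lambda(K-z)$ if and only if $f(z)\ge1/(\lambda+1)$ for all $f\in\mathcal F$. Hence
\[
\frac1{s+1}=\max_z\min_{f\in\mathcal F}f(z).
\]
Let $z$ be a maximizer. The origin lies in the convex hull of the gradients of those $f\in\mathcal F$ with $f(z)=1/(s+1)$. Otherwise all these functions would increase in a common direction, and a small displacement of $z$ would increase the minimum. By Carath\'eodory's theorem, there are $f_0,\dots,f_n\in\mathcal F$ and $\gamma_0,\dots,\gamma_n\ge0$ with
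\begin{equation}\label{eq-partition}
\sum_{v=0}^n\gamma_vf_v\equiv1,\qquad\sum_{v=0}^n\gamma_v=s+1 .
\end{equation}
Choose $x_v\in K$ with $f_v(x_v)=1$. Evaluating the first identity at $x_w$ gives $\gamma_w\le1$ and
\begin{equation}\label{eq-deficit}
\sum_{v\ne w}\gamma_vf_v(x_w)=\sum_{w=0}^n(1-\gamma_w)=n-s,
\end{equation}
where the first sum runs over all ordered pairs of distinct indices.

Let $V=\{v:\gamma_v\ge s/(2n)\}$. The weights outside $V$ add up to at most $(n+1)s/(2n)\le(s+1)/2$. Since every weight is at most $1$, we have $|V|\ge(s+1)/2$. The two inequalities follow from \eqref{eq-partition} and \eqref{eq-deficit}.
\end{proof}

The next lemma identifies the quantity that must be small for a simplex to appear.

\begin{lemma}\label{lem-criterion}
Let $k\ge1$, let $F_0,\dots,F_k$ be affine functions that are non-negative on $K$ and satisfy $\sum_iF_i\le A$ on $K$, and let $p_0,\dots,p_k\in K$. Suppose that $F_i(p_i)\ge1$ for all $i$ and that
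\[
\sum_{i=0}^k\max_{j\ne i}F_i(p_j)\le\eps<1 .
\]
Then $K$ has a $k$-dimensional projection at distance at most $A/(1-\eps)$ from $\Delta_k$, and a $k$-dimensional section at distance at most $1/(1-\eps)$ from $\Delta_k$.
\end{lemma}

\begin{proof}
Dividing $F_i$ by $F_i(p_i)$ preserves the hypotheses, so we assume that $F_i(p_i)=1$. Put $b_i=\max_{j\ne i}F_i(p_j)$.

Let $T=(F_1,\dots,F_k)$ and $b=(b_1,\dots,b_k)$, and let $e_0=0,e_1,\dots,e_k$ be the vertices of $\Delta_k$. We have $Tp_j=e_j+y_j$, where $0\le y_j\le b$ coordinatewise. Thus $b+e_j=Tp_j+(b-y_j)\in TK+\eps\Delta_k$. Taking convex hulls, we get $b+\Delta_k\subset TK+\eps\Delta_k$. Subtracting support functions, we obtain the first of the inclusions
\[
b+(1-\eps)\Delta_k\subset TK\subset A\Delta_k ,
\]
and the second holds by hypothesis. This proves the statement on projections.

Now suppose that $x=\sum_j\xi_jp_j\in K$ with $\sum_j\xi_j=1$, and let $P$ be the sum of the positive $\xi_j$. Then $0\le F_i(x)\le\xi_i+b_iP$. Summing over those $i$ with $\xi_i<0$ gives $P-1\le\eps P$, and therefore
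\begin{equation}\label{eq-outer}
\xi_i\ge-\frac{b_i}{1-\eps}\qquad(0\le i\le k).
\end{equation}
So the admissible vectors $\xi$ form a bounded set, which forces $p_0,\dots,p_k$ to be affinely independent. The section of $K$ by their affine hull contains $S=\conv\{p_0,\dots,p_k\}$. It is contained in the simplex defined by \eqref{eq-outer}, which is homothetic to $S$ with ratio $1+\sum_ib_i/(1-\eps)\le1/(1-\eps)$.
\end{proof}

\begin{remark}
The three lemmas already answer the question of Lassak and Szarek. If $d(K,B^n)\ge\alpha n$, then $s(K)\ge\alpha^2n$, and the off-diagonal entries of the matrix $(f_v(x_w))$ have average at most $C(\alpha)/n$. A random principal submatrix of size $c(\alpha)\sqrt n$ then has expected off-diagonal sum at most $1/2$, and Lemma~\ref{lem-criterion} applies. Extracting an almost diagonal submatrix is a familiar step in the study of subspaces of $L_p$ that are far from Euclidean; see \cite{JS} and \cite{BKT}.
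\end{remark}

To reach the optimal dimension we work with groups of indices instead of single indices. The size of the groups determines which entries of the matrix count as large. Among logarithmically many sizes we choose one for which there are few large entries, and we remove those by the deletion method \cite{AS}.

\begin{lemma}\label{lem-selection}
Let $\eps>0$ and let $m,L,N$ be positive integers with $16^L\le m\le2^{-L}N$. Let $(a(v,w))$ be an $N\times N$ non-negative matrix with zero diagonal, all of whose row and column sums are at most $\eps LN/(512m^2)$. Then there are $k\ge m/2$ and pairwise disjoint non-empty sets of indices $G_0,\dots,G_k$ such that
\[
\sum_{i=0}^k\ \max_{j\ne i}\ \frac1{|G_j|}\sum_{v\in G_i}\sum_{w\in G_j}a(v,w)\le\eps .
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps L/(256m^2)$. The row and column sums are at most $\eta N/2$, so the off-diagonal entries have average at most $\eta$. For $r\in\{1,2,4,\dots,2^{L-1}\}$, let $\tau_r=\eps r/(4m)$ and let $q_r$ be the proportion of off-diagonal entries that exceed $\tau_r$. For any $a\ge0$, the numbers $\tau_r$ smaller than $a$ add up to at most $2a$. Hence $\sum_r\tau_rq_r\le2\eta$. We fix $r$ with $\tau_rq_r\le2\eta/L$ and write $\tau=\tau_r$.

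Fill an $m\times r$ array $(v_{ib})$ with distinct indices, uniformly at random. This is possible since $mr\le N/2$. Let $X$ be the number of ordered pairs $(v,w)$ of indices in the array with $a(v,w)>\tau$. Then
\[
\E X\le m^2r^2q_r\le\frac{2m^2r^2\eta}{L\tau}=\frac{mr}{32}.
\]
For two rows $i\ne j$ of the array, define
\[
Y_{ij}=\sum_{(b,c)\ne(b',c')}a(v_{ib},v_{jc})\,a(v_{ib'},v_{jc'}),
\qquad Y=\sum_{i\ne j}Y_{ij}.
\]
In each term, one of the two positions in the second factor does not occur in the first. Given the rest of the array, the index in that position is uniform on a set of at least $N/2$ elements. So the conditional expectation of the second factor is at most $\eta$, and the term has expectation at most $\eta^2$. Thus $\E Y\le m^2r^4\eta^2$. By Markov's inequality, we can fix an array with
\[
X\le\frac{mr}{8},\qquad Y\le4m^2r^4\eta^2 .
\]

Delete one index from each pair counted by $X$. At most $m/4$ rows lose more than half of their indices, and we discard these rows. After renumbering the rows, let $G_0,\dots,G_k$ be what remains of the others. Then $3m/4\le k+1\le m$, so $k\ge m/2$. Also $|G_j|\ge r/2$, and $a(v,w)\le\tau$ for all remaining $v$ and $w$.

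For $i\ne j$ let $S_{ij}=\sum_{v\in G_i,w\in G_j}a(v,w)$. Expanding the square gives $S_{ij}^2\le\tau S_{ij}+Y_{ij}$. Hence $S_{ij}\le\tau+Y_{ij}/\tau$: this is clear if $S_{ij}\le\tau$, and otherwise we divide by $S_{ij}$. Finally, since $r^2L^2\le16^L\le m$,
\[
\sum_{i=0}^k\max_{j\ne i}\frac{S_{ij}}{|G_j|}
\le\frac2r\Big(m\tau+\frac Y\tau\Big)
\le\frac\eps2+\frac{32m^3r^2\eta^2}{\eps}
=\frac\eps2+\frac{\eps\,r^2L^2}{2048\,m}\le\eps .\qedhere
\]
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ with the following property. Let $0<\alpha<1$, $0<\eps\le1/2$, $n\ge n_0(\alpha,\eps)$ and $2\le t\le(1-\alpha)n$. Let $K\subset\R^n$ be a convex body with $d(K,B^n)\ge n-t$. Then, for some
\[
k\ge c\,\alpha^3\sqrt\eps\ n\sqrt{\frac{\log t}{t}},
\]
the body $K$ has a $k$-dimensional projection at distance at most $4/\alpha^2$ from $\Delta_k$, and a $k$-dimensional section at distance at most $1+2\eps$ from $\Delta_k$.
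\end{theorem}

\begin{proof}
By Lemma~\ref{lem-asym}, $s=s(K)\ge(n-t)^2/n$. So $s\ge\alpha^2n$ and $n-s\le2t$. Lemma~\ref{lem-functions} gives functions $f_v$ and points $x_v$, for $v\in V$, with
\[
|V|\ge\frac{\alpha^2n}{2},\qquad\max_K\sum_vf_v\le\frac2{\alpha^2},\qquad\sum_{v\ne w}f_v(x_w)\le\frac{4t}{\alpha^2}.
\]
Put $a(v,w)=f_v(x_w)$ for $v\ne w$, and $a(v,v)=0$. At most a quarter of the row sums of this matrix exceed $32t/(\alpha^4n)$, and the same holds for the column sums. We remove the corresponding indices and are left with $N\ge\alpha^2n/4$ of them. Define
\[
L=\Big\lceil\frac{\log_2t}{10}\Big\rceil,\qquad m=\Big\lfloor2^{-8}\alpha^3n\sqrt{\frac{\eps L}{t}}\Big\rfloor .
\]

We check the hypotheses of Lemma~\ref{lem-selection}, using that $2^L\le2t^{1/10}$. First, $16^L\le16n^{2/5}$ and $m\ge\lfloor2^{-8}\alpha^3\sqrt{\eps n}\rfloor$, so $16^L\le m$ for $n\ge n_0(\alpha,\eps)$. Second, $2^L\sqrt L\le4^L\le4\sqrt t$, so $2^Lm\le2^{-6}\alpha^3n\le N$. Third,
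\[
\frac{\eps LN}{512m^2}\ge\frac{\alpha^2n}{4\cdot512}\cdot\frac{2^{16}\,t}{\alpha^6n^2}=\frac{32t}{\alpha^4n}.
\]

Let $G_0,\dots,G_k$ be the sets given by that lemma, and put
\[
F_i=\sum_{v\in G_i}f_v,\qquad p_j=\frac1{|G_j|}\sum_{w\in G_j}x_w .
\]
Since $F_i(x_w)\ge f_w(x_w)=1$ for $w\in G_i$, we have $F_i(p_i)\ge1$. The sets are disjoint, so $\sum_iF_i\le2/\alpha^2$ on $K$. The conclusion of Lemma~\ref{lem-selection} says that $\sum_i\max_{j\ne i}F_i(p_j)\le\eps$. As $k\ge m/2$ and $1/(1-\eps)\le1+2\eps\le2$, the result follows from Lemma~\ref{lem-criterion}.
\end{proof}

Taking $t=(1-\alpha)n$ and $\eps=1/2$, we see that every convex body with $d(K,B^n)\ge\alpha n$ has a projection of dimension at least $c(\alpha)\sqrt{n\log n}$ at distance at most $4/\alpha^2$ from a simplex. Small values of $n$ are covered by taking $k=1$ and adjusting $c(\alpha)$.

\section{Dyadic perturbations of the simplex}

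This section shows that the dimension of the projection in Theorem~\ref{thm-main} has the optimal order for every $t$. The example is obtained by splitting each vertex of a simplex at several dyadic scales.

Fix $2\le t\le n$ and put
\[
L=\lfloor\log_2t\rfloor,\qquad\delta=\frac{t}{2(n+1)},\qquad\omega=\frac\delta L .
\]
For $0\le l\le L$, a \emph{dyadic interval of level $l$} is a set of integers of the form $\{a2^l,\dots,(a+1)2^l-1\}$. Let $\Lambda=\{0,\dots,n\}$, and for $v\in\Lambda$ let $Q_l(v)$ be the interval of level $l$ that contains $v$. Given $v\in\Lambda$ and $u=(u_1,\dots,u_L)$ with $u_l\in Q_l(v)\cap\Lambda$, define
\[
x(v,u)=e_v-\omega\sum_{l=1}^L2^{-l}e_{u_l}\in\R^{\Lambda},
\]
where $(e_v)$ is now the canonical basis of $\R^\Lambda$. Let $K_{n,t}$ be the convex hull of all these points.

The coordinates of each $x(v,u)$ add up to the same number $\rho=1-\omega\sum_{l=1}^L2^{-l}\ge1/2$. Taking $u_1=\dots=u_L=v$ shows that $\rho e_v\in K_{n,t}$. So $K_{n,t}$ is an $n$-dimensional convex body in the hyperplane $H=\{x:\sum_vx_v=\rho\}$.

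\begin{lemma}\label{lem-example}
We have $d(K_{n,t},B^n)\ge s(K_{n,t})\ge n-t$.
\end{lemma}

\begin{proof}
Let $W$ be the non-negative matrix given by
\[
We_v=\omega\sum_{l=1}^L2^{-l}\sum_{w\in Q_l(v)\cap\Lambda}e_w .
\]
Its column sums are at most $\omega L=\delta<1$. So $R=(I-W)^{-1}=\sum_{j\ge0}W^j$ is non-negative, with column sums at most $1/(1-\delta)$. Coordinatewise we have $(I-W)e_v\le x(v,u)\le e_v$, and hence
\[
e_v\le Rx(v,u)\le Re_v .
\]
Therefore the $n+1$ functions $x\mapsto(Rx)_v$ are non-negative on $K_{n,t}$, each has maximum at least $1$, and their sum is at most $1/(1-\delta)$. By \eqref{eq-trace}, $s(K_{n,t})+1\ge(1-\delta)(n+1)=n+1-t/2$. The remaining inequality is part of Lemma~\ref{lem-asym}.
\end{proof}

\begin{theorem}\label{thm-upper}
If a $k$-dimensional projection of $K_{n,t}$ is at distance at most $\lambda$ from $\Delta_k$, then
\[
k\le96\,\lambda^{3/2}\,n\sqrt{\frac{\log_2t}{t}} .
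\]
\end{theorem}

\begin{proof}
Write $K=K_{n,t}$. There are an affine map $T:H\to\R^k$ and simplices $S\subset TK\subset S'$, where $S'$ is a translate of $\lambda S$. Let $g_0,\dots,g_k$ be the barycentric coordinates of $S'$ composed with $T$. Let $p_0,\dots,p_k\in K$ be preimages of the corresponding vertices of $S$. Then $g_i\ge0$ and $\sum_ig_i=1$ on $K$, and there are numbers $b_i\ge0$ with $\sum_ib_i\le1$ such that
\[
g_i(p_i)=b_i+\frac1\lambda,\qquad g_i(p_j)=b_i\quad(j\ne i).
\]
The set $\mathcal I=\{i:b_i\le2/(k+1)\}$ has at least $(k+1)/2$ elements.

Since $0\notin H$, we can write $g_i(x)=\sum_v\varphi_i(v)x_v$ on $H$. Evaluating at $\rho e_v$ gives
\begin{equation}\label{eq-phi}
\varphi_i(v)\ge0,\qquad\sum_i\varphi_i(v)=\frac1\rho\le2 .
\end{equation}
For a dyadic interval $Q$ that meets $\Lambda$, let $M_i(Q)$ be the maximum of $\varphi_i$ on $Q\cap\Lambda$. As $g_i(x(v,u))\ge0$ for every choice of $u$, we have $\varphi_i(v)\ge\omega\sum_{l=1}^L2^{-l}M_i(Q_l(v))$. It follows that
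\begin{equation}\label{eq-slack}
g_i(x(v,u))\ge\omega\sum_{l=1}^L2^{-l}\big(M_i(Q_l(v))-\varphi_i(u_l)\big),
\end{equation}
and every term on the right is non-negative.

Write $p_j$ as a convex combination of the points $x(v,u)$. Let $\mu_j$ be the probability measure on $\Lambda$ that gives each $v$ the total weight of the points $x(v,\cdot)$. Let $E_i=\{v\in\Lambda:\varphi_i(v)\ge1/(2\lambda)\}$. Since $g_i(x(v,u))\le\varphi_i(v)\le2$, we have $1/\lambda\le g_i(p_i)\le1/(2\lambda)+2\mu_i(E_i)$. Thus
\begin{equation}\label{eq-own}
\mu_i(E_i)\ge\frac1{4\lambda}.
\end{equation}

Call a dyadic interval \emph{crowded} if it meets $E_i$ for at least $9\lambda$ indices $i\in\mathcal I$. By \eqref{eq-phi}, a point belongs to at most $4\lambda$ of the sets $E_i$, so no interval of level $0$ is crowded. We claim that every crowded interval $Q$ satisfies
\begin{equation}\label{eq-density}
\mu_j(Q)\le\kappa|Q|\quad\text{for all } j,\qquad\text{where}\quad\kappa=\frac{8\lambda}{\omega(k+1)} .
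\end{equation}
Fix $j$, and let $J$ be the set of $i\in\mathcal I\setminus\{j\}$ for which $E_i$ meets $Q$. Then $|J|\ge9\lambda-1\ge8\lambda$. For $v\in Q\cap\Lambda$, we keep in \eqref{eq-slack} only the term of the level of $Q$ and sum over $i\in J$. By \eqref{eq-phi},
\[
\sum_{i\in J}g_i(x(v,u))\ge\frac{\omega}{|Q|}\Big(\frac{|J|}{2\lambda}-2\Big)\ge\frac{\omega|J|}{4\lambda|Q|}.
\]
For $v\notin Q$ the left side is non-negative. Averaging with the weights that define $p_j$, we obtain
\[
\frac{2|J|}{k+1}\ge\sum_{i\in J}g_i(p_j)\ge\mu_j(Q)\,\frac{\omega|J|}{4\lambda|Q|},
\]
which is \eqref{eq-density}.

Let $U$ be the union of the intervals of level $L$ that meet $\Lambda$, so that $|U|\le n+2^L\le2n$. The maximal non-crowded dyadic intervals in $U$ form a partition $\mathcal Q$ of $U$. Every $Q\in\mathcal Q$ satisfies $\mu_j(Q)\le2\kappa|Q|$ for all $j$. Indeed, if the level of $Q$ is smaller than $L$, we apply \eqref{eq-density} to its parent. If the level is $L$, then $|Q|\ge t/2$ and $k\le n$ give $\kappa|Q|\ge1$.

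Each $Q\in\mathcal Q$ meets $E_i$ for fewer than $9\lambda$ indices $i\in\mathcal I$. Together with \eqref{eq-own}, this yields
\[
\frac{k+1}{8\lambda}\le\sum_{i\in\mathcal I}\mu_i(E_i)=\sum_{Q\in\mathcal Q}\sum_{i\in\mathcal I}\mu_i(E_i\cap Q)\le18\lambda\kappa|U|\le\frac{288\lambda^2n}{\omega(k+1)} .
\]
Since $1/\omega\le4Ln/t$, we conclude that $(k+1)^2\le96^2\lambda^3n^2L/t$.
\end{proof}

Theorem~\ref{thm-upper} concerns projections only. We do not know whether the dimension of the sections in Theorem~\ref{thm-main} is optimal.

\section{Remarks on the case of smaller distances}

We close by considering bodies whose distance to the ball may be $o(n)$. For these, the bound $4/\alpha^2$ in Theorem~\ref{thm-main} is no longer uniform. At the cost of a smaller dimension, the blocking argument of R. C. James \cite{Ja} brings the distance as close to $1$ as we wish.

\begin{theorem}\label{thm-power}
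Let $k\ge1$ and $0<\eps<1$, and put
\[
r=k^2+k+1,\qquad\beta=\frac{\log r}{\log(1+\eps)} .
\]
If a convex body $K\subset\R^n$ satisfies $d(K,B^n)\ge2n^{1-\frac1{2(1+\beta)}}$, then it has a $k$-dimensional projection at distance at most $(1+\eps)/(1-\eps)$ from $\Delta_k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-asym}, $s=s(K)\ge4n^{\beta/(1+\beta)}$. Since $r=(1+\eps)^\beta\le2^\beta$, this implies $s^{1+\beta}\ge2r(2n)^\beta$. Let $h\ge1$ be the least integer with $(1+\eps)^h\ge2n/s$. Then $r^h\le r(2n/s)^\beta\le s/2$.

We can therefore label the leaves of a complete $r$-ary tree of depth $h$ by distinct elements of the set $V$ of Lemma~\ref{lem-functions}. Identify each node with the set $D$ of leaves below it, and put $\Phi(D)=\max_K\sum_{v\in D}f_v$. This equals $1$ at the leaves and is at most $(1+\eps)^h$ at the root. So there is a node $D$, with children $D_1,\dots,D_r$, such that $\Phi(D)\le(1+\eps)\Phi(D_i)$ for all $i$. Otherwise we could descend from the root to a leaf, dividing $\Phi$ by more than $1+\eps$ at each step.

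Let $F_i=\Phi(D_i)^{-1}\sum_{v\in D_i}f_v$, and choose $p_i\in K$ with $F_i(p_i)=1$. Then $\sum_iF_i\le1+\eps$ on $K$, and so $\sum_{i:\,i\ne j}F_i(p_j)\le\eps$ for each $j$. For a random set of $k+1$ of the $r$ indices, the expected sum of $F_i(p_j)$ over ordered pairs of distinct chosen indices is at most
\[
\frac{(k+1)k}{r(r-1)}\,r\eps=\eps .
\]
Lemma~\ref{lem-criterion}, with $A=1+\eps$, finishes the proof.
\end{proof}

In particular, bodies with $d(K,B^n)=n^{1-o(1)}$ have projections whose dimension tends to infinity and whose distance to a simplex tends to $1$. If $d(K,B^n)\ge\alpha n$ with $\alpha$ and $\eps$ fixed, the dimension in Theorem~\ref{thm-power} can be taken to be a positive power of $n$.

\begin{remark}
The exponent $1-o(1)$ cannot be lowered. Let $1<p\le2$, let $q$ be the conjugate exponent, and let $K=\{x\in\R^n:x_i\ge0,\ \|x\|_p\le1\}$. Applying \eqref{eq-trace} to the coordinate functions gives $d(K,B^n)\ge s(K)\ge n^{1/p}-1$.

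Suppose that $\Delta_k\subset TK\subset y+\lambda\Delta_k$ for an affine map $T$ with linear part $T_0$. The unit balls of $\ell_p^n$ and $\ell_1^k$ satisfy $B_p^n\subset K-K\subset2B_p^n$ and $B_1^k\subset\Delta_k-\Delta_k\subset2B_1^k$. Hence $T_0:\ell_p^n\to\ell_1^k$ has norm at most $2\lambda$, and there are vectors $z_i$ with $\|z_i\|_p\le2$ and $T_0z_i=e_i$, for $1\le i\le k$. As $\ell_p$ has type $p$ with constant $1$, some choice of signs gives $\|\sum_i\pm z_i\|_p\le2k^{1/p}$. So $k\le4\lambda k^{1/p}$, that is,
\[
k\le(4\lambda)^q,
\]
whatever the value of $n$.

Taking $q=\log n/\log(1/\alpha)$ with $n$ large, we get $d(K,B^n)\ge\alpha n-1$, while $k\ge\sqrt n$ forces $\lambda\ge\frac14\alpha^{-1/2}$. Thus the distance of the projection to the simplex in Theorem~\ref{thm-main} must depend on $\alpha$, although we have not determined the best dependence.
\end{remark}

\end{document}
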